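\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\mathop{\rm f.p.}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Vortex splitting of the collective excitations of a trapped Bose condensate beyond the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed formula is derived for the excitation frequencies of a cylindrically trapped Bose-Einstein condensate with a central vortex of circulation $\kappa$. It applies to every mode with angular quantum number $|m|\ge2\kappa$ as the chemical potential $\mu$ becomes large. The remainder is proved to be $O(\mu^{-8/3})$ for each frequency and $O(\mu^{-10/3})$ for the splitting of a doublet. The known vortex shift, of order $\mu^{-1}$, is thereby extended to second order, and the splitting to third order, with all logarithms and constants explicit. The quadrupole signal in linear response is shown to follow the beat of a single doublet at all times. The formula is compared with published numerical solutions of the Bogoliubov-de Gennes equations.
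\end{abstract}

\maketitle

\section{Introduction}

A quantized vortex removes the degeneracy between collective modes that travel with and against the condensate flow. The two quadrupole modes then beat, and the beat frequency measures the circulation \cite{zam98}. McPeake, Nilsen and McCann \cite{mcp02} computed this doublet for a cylindrical trap, both by propagating the Gross-Pitaevskii equation and by diagonalizing the Bogoliubov-de Gennes equations. Their two methods agree to about $5\times10^{-4}$ at the tabulated interaction strengths. Vortex spectra have also been computed in Refs.~\cite{dod97,kol12}.

The analytic theory starts from Stringari's hydrodynamic equation \cite{str96}. The leading effect of a vortex was found by Sinha \cite{sin97}, by Svidzinsky and Fetter \cite{svi98}, and, for quadrupole modes, by Zambelli and Stringari \cite{zam98}. For a cylindrical trap, radial quantum number $n$ and $\ell=|m|\ge2$, the result in trap units is \cite{svi98}
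\begin{equation}
\omega_{n,\pm\ell}\approx\Omega\pm\frac{\kappa(2n+\ell+1)}{2\mu},\qquad
\Omega^2=2n(n+1)+(2n+1)\ell .
\label{first}
\end{equation}
To our knowledge the expansion has not been carried further, nor has its remainder been bounded. Hydrodynamics fails both in the core and in the surface layer, and the integrals of the next order diverge at the surface. For condensates without a vortex, the layer was described in Refs.~\cite{dal96,lun97} and analyzed rigorously in Refs.~\cite{gal11,kar15}. Its effect on the frequencies was estimated in Refs.~\cite{fet98,alk99}.

We obtain the second-order shift and the third-order splitting of every doublet with $\ell\ge2\kappa$. For the quadrupole doublet of a singly quantized vortex, the case tabulated in Ref.~\cite{mcp02}, the result is
\begin{equation}
\omega_{0,\pm2}=\sqrt2\pm\frac{3}{2\mu}+\frac{\sqrt2\,(12\Lambda-25)}{16\mu^2}
\pm\frac{24\Lambda-10-3\pi^2}{12\mu^3}+\cR_{\pm},
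\label{quad}
\end{equation}
where $\cR_\pm=O(\mu^{-8/3})$, $\cR_+-\cR_-=O(\mu^{-10/3})$, and
\begin{equation}
\Lambda=\tfrac23\ln\mu+c_*,\qquad c_*=\tfrac13(1-\ln2)-8\zeta'(-1)=1.42565\ldots .
\label{Lambda}
\end{equation}
The method uses a trial mode built from the exact condensate profile and its derivative. This mode remains accurate through the surface layer, so no inner eigenvalue problem has to be solved.

Section~\ref{sec:field} sets out the field equations, the estimates on the condensate, and the classical limit. Section~\ref{sec:var} constructs the trial mode and evaluates its energy. The response in the time domain is treated in section~\ref{sec:time}. The general formula is stated and compared with earlier work in section~\ref{sec:res}, and section~\ref{sec:conc} summarizes its scope.

\section{Time-independent field equations}\label{sec:field}

We use the units of Ref.~\cite{mcp02}, writing $n,m$ for the quantum numbers called $q_r,q_\theta$ there. The condensate is $\phi(r)e^{i\kappa\theta}$, with $\phi$ positive, normalized and of finite energy. With $\nabla_l^2=\partial_r^2+r^{-1}\partial_r-l^2/r^2$, the equations are
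\begin{align*}
(-\nabla_\kappa^2+\tfrac14r^2+C\phi^2-\mu)\phi&=0,\\
(-\nabla_{m+\kappa}^2+\tfrac14r^2+2C\phi^2-\mu)u+C\phi^2v&=\omega u,\\
(-\nabla_{m-\kappa}^2+\tfrac14r^2+2C\phi^2-\mu)v+C\phi^2u&=-\omega v .
\end{align*}
The integers $\kappa\ge1$, $\ell=|m|\ge2\kappa$ and $n\ge0$ are fixed. We let $\mu\to\infty$, where $\mu$ is the exact chemical potential of the vortex state and $C\sim2\pi\mu^2$. Constants implied by $O$, $\lesssim$ and $\asymp$ (a two-sided bound) depend only on $\kappa,\ell,n$.

Introduce
\[
\ep=\frac1{2\mu},\quad \delta=\mu^{-2/3}=(4\ep^2)^{1/3},\quad \gamma=\ep\kappa m,\quad
x=\frac{r^2}{4\mu},\quad y=1-x,\quad d=\delta+|y| .
\]
Primes denote $d/dx$, and integrals are over $0<x<\infty$ unless indicated. The function $\chi$ is a fixed smooth cutoff, equal to 0 for $x\le\frac14$ and to 1 for $x\ge\frac12$. Put $C\phi^2=\mu f^2$, $\rho=f^2$ and $k=4xf'^2$. The condensate equation becomes
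\begin{equation}
4\ep^2(xf')'=ef,\qquad e=\rho-y+\ep^2\kappa^2/x .
\label{gp}
\end{equation}
With $u-v=fh$ and $u+v=\ep q$, the excitations satisfy
\begin{equation}
P_\rho h=(\omega-\gamma/x)fq,\qquad Kq=(\omega-\gamma/x)fh ,
\label{bdg}
\end{equation}
where
\begin{align}
P_\rho h&=-2(x\rho h')'+\frac{\ell^2\rho}{2x}h,\nonumber\\
Kq&=\rho q+\frac{\ep^2}{f}P_\rho\frac qf
=-2\ep^2(xq')'+\Big(\rho+\frac e2+\frac{\ep^2\ell^2}{2x}\Big)q .
\label{K}
\end{align}
Up to constant factors, $h$ is the phase fluctuation and $fq$ is the density fluctuation.

Equation (\ref{gp}) gives $\rho e=\ep^2[2(x\rho')'-k]$ and $\rho'e=\ep^2(xk)'/x$. Forming $(\rho e)'-2\rho'e$ yields the exact identity
\begin{equation}
\rho+y\rho'=\ep^2\Big[\frac{\kappa^2(x\rho)'}{x^2}-\frac{2k}{x}-j'\Big],\qquad
j=3k-2(x\rho')'=2k-\frac{\rho e}{\ep^2}.
\label{wron}
\end{equation}

\subsection{The vortex state}

For $x\le\frac34$ the profile obeys
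\begin{equation}
\rho\asymp\min(1,x/\ep^2)^\kappa,\qquad x|f'|\lesssim f,\qquad
|\rho-y|+x|\rho'+1|\lesssim\ep^2/x .
\label{core}
\end{equation}
For $x\ge\frac14$ it obeys
\begin{equation}
\rho\asymp d\ \ (y\ge-\delta),\qquad \rho\lesssim\delta\exp(y/\delta)\ \ (y\le0),\qquad
|f'|\lesssim\frac fd,\qquad |e|\lesssim\frac{\ep^2}{d^2},
\label{edge}
\end{equation}
and hence $|j|\lesssim\rho/d^2$. Here and below, pointwise upper bounds in the region $y<0$ may carry a fixed power of $d/\delta$. The exponential decay of $\rho$ absorbs this factor in all integrals.

To prove these bounds, first take a point with $x_0\gg\ep^2$ and $y_0\gg\delta$. If $x_0\le\frac34$, rescale by $x=x_0(1+z)$ and $f=\varphi$. If $y_0\le\frac34$, rescale by $y=y_0(1+z)$ and $f=y_0^{1/2}\varphi$. On $|z|\le\frac14$, Eq.~(\ref{gp}) takes the form
\[
\eta^2(\alpha\varphi_z)_z=(\varphi^2-\beta)\varphi,\qquad
\eta^2=\ep^2/x_0\quad\text{or}\quad\ep^2/y_0^3,
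\]
with $\alpha,\beta$ uniformly smooth and positive. Positive sub- and supersolutions can be compared, since their ratio cannot have an interior maximum above 1. A large multiple of $(1-16z^2)^{-1}$ is a supersolution. For small $\eta$, a small multiple of the first Dirichlet eigenfunction is a subsolution. Thus $\varphi\asymp1$ on $|z|\le\frac18$.

The difference $w=\varphi-\sqrt\beta-\eta^2(\alpha(\sqrt\beta)_z)_z/2\beta$ then solves $\eta^2(\alpha w_z)_z-c(z)w=O(\eta^4)$ with $c\asymp1$. An exponential barrier gives $w=O(\eta^4)$ near $z=0$. The equation gives $w_{zz}=O(\eta^2)$, and therefore $w_z=O(\eta^3)$. This proves (\ref{core}) and (\ref{edge}) for $x\ge A\ep^2$ and $y\ge A\delta$, with $A$ a large constant.

Three regions remain.

(i) In $x\le A\ep^2$, the maximum principle gives $f\le1$. The function $f/(x/\ep^2)^{\kappa/2}$ is a positive regular radial solution of $\nabla^2w=(\rho-y)w$ in dimension $2\kappa+2$, with radius $\sqrt x/\ep$. The Harnack and gradient estimates give (\ref{core}).

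(ii) In $|y|\le A\delta$, the same upper barrier on intervals of length $\delta$ gives $f\lesssim\delta^{1/2}$. The Harnack and gradient estimates on that scale give (\ref{edge}).

(iii) In $y\le-\delta$ we have $e\ge|y|$, so a multiple of $\delta^{1/2}\exp(y/2\delta)$ is a supersolution. The gradient estimate gives $|f'|\lesssim fd^{1/2}/\ep$, which is (\ref{edge}) under our convention.

\subsection{Energy of the excitations}

For $X=(h,q)$ define
\[
\|X\|^2=\langle h,P_\rho h\rangle+\langle q,Kq\rangle,\qquad
\cE=\|X\|^2+2\gamma\int\frac{fhq}{x},\qquad \cN=2\int fhq .
\]
Equations (\ref{bdg}) state that $\cE-\omega\cN$ is stationary. This variational principle, and the positivity of $\cE$ for $\ell\ge2\kappa$, are due to Svidzinsky and Fetter \cite{svi98}. We need a version uniform in $\mu$.

Let $K_0$ be $K$ with $\ell=0$. By (\ref{K}), $K_0-\rho\ge0$. Retaining a small fraction $c$ of this operator gives
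\begin{equation}
\langle q,K_0q\rangle\ge\int\big[2c\ep^2xq'^2+(\rho+\tfrac12ce)q^2\big]
\gtrsim\int\big[\ep^2xq'^2+(d+\ep^2/x)q^2\big].
\label{Kbound}
\end{equation}
The last step uses the centrifugal part of $e$ for $x\le\ep^2/2$, the term $-y$ for $y\le-\delta$, and $\rho\gtrsim d$ in between.

Since $2|\gamma|\le\ep\ell^2$,
\[
\cE\ge2\int x\rho h'^2+\langle q,K_0q\rangle+\frac{\ell^2}2\int\frac{(|fh|-\ep|q|)^2}{x}.
\]
By (\ref{Kbound}) the right side controls $\ep^2\int q^2/x$, and hence also $\int\rho h^2/x$. Therefore $\cE\asymp\|X\|^2$.

We also have, for $\delta\le\eta\le\frac14$,
\begin{equation}
\int\frac{\rho h^2}{d}\lesssim\langle h,P_\rho h\rangle,\qquad
\int_{\min(x,y)<\eta}\frac{\rho h^2}{d}\lesssim\eta\ln\frac1\eta\,\langle h,P_\rho h\rangle .
\label{hardy}
\end{equation}
Near the axis these follow from the term $\rho h^2/x$. On $\frac14\le x\le1+\delta$, the Cauchy-Schwarz inequality gives $h^2\lesssim\ln(2/d)\langle h,P_\rho h\rangle$. For the remaining tail, apply $K_0-\rho\ge e/2$ to $fh$, cut off between $y=0$ and $y=-\delta$. This gives $\int_{y<-\delta}|y|\rho h^2\lesssim\ep^2\ln(1/\delta)\langle h,P_\rho h\rangle$, which completes (\ref{hardy}).

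Write $\cN(X,X')=\cE(X,TX')$ for the polarized forms. The operator $T$ is self-adjoint in the inner product $\cE$. It is bounded uniformly in $\mu$ by (\ref{Kbound}) and (\ref{hardy}), and it is compact because the trap is confining. Its eigenvalues are the numbers $1/\omega$. We list the positive frequencies as $\omega_{0m}\le\omega_{1m}\le\cdots$. The map $(h,q)\to(h,-q)$ shows that the negative ones are $-\omega_{n,-m}$.

\subsection{Surface integrals}

Let $G$ be smooth, zero for $x\le\frac12$, and of polynomial growth together with its derivatives. Then
\begin{equation}
\begin{gathered}
\int G\rho=\int_0^1Gy+O(\delta^2),\qquad \int G\rho'=-\int_0^1G+O(\delta^2),\\
\int Gk=\fp\int_0^1\frac{Gx}{y}+\Lambda G(1)+O(\delta).
\end{gathered}
\label{surf}
\end{equation}
The finite part $\fp$ is the constant term of $\int_0^{1-\eta}$ when this is expanded in powers of $\eta$ and $\ln\eta$. Each error is linear in $G$. The first two relations follow from (\ref{edge}) and an integration by parts.

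For the third, let $\Psi(\xi)$ be the Hastings-McLeod solution \cite{has80} of $\Psi_{\xi\xi}=(\Psi^2-\xi)\Psi$. It is positive, decays like an Airy function as $\xi\to-\infty$, and has a differentiable expansion $\Psi=\xi^{1/2}[1+O(\xi^{-3})]$ as $\xi\to\infty$. Put $\hat f=\delta^{1/2}\Psi(y/\delta)$. This function solves (\ref{gp}) up to the residual $4\ep^2(y\hat f')'+\ep^2\kappa^2\hat f/x$. Hence $w=\chi(f-\hat f)$ satisfies
\[
\big[2(K_0-\rho)+\hat f(f+\hat f)\big]w=O(\ep^2d^{-1/2}),
\]
where (\ref{core}) bounds the terms containing derivatives of $\chi$.

The proof of (\ref{Kbound}) applies to this operator, so $\int(\ep^2xw'^2+dw^2)\lesssim\ep^4/\delta\lesssim\delta^5$. The region $x>2$ is exponentially small, and $|\hat f''|\lesssim d^{-3/2}$. It follows that
\[
\int G(k-4x\hat f'^2)=\int\big[4xGw'^2-8(xG\hat f')'w\big]=O(\delta).
\]
The function $4\hat f'^2-y^{-1}{\bf 1}_{y>\delta}$ is $O(\delta^3/d^4)$, so its first absolute moment is $O(\delta)$. This proves the third relation, with $\Lambda=\ln(1/\delta)+c_*$ and
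\[
c_*=\lim_{\xi\to\infty}\Big(4\int_{-\infty}^\xi\Psi_\xi^2-\ln\xi\Big).
\]

This constant was evaluated numerically in Refs.~\cite{dal96,lun97}. To find it exactly, let $\Sigma(\xi)=\int_{-\infty}^\xi(\xi-s)\Psi(s)^2ds$. The Tracy-Widom representation and Theorem 1 of Deift, Its and Krasovsky \cite{dei08} state that
\[
\Sigma=\tfrac16\xi^3+\tfrac14\ln\xi-\tfrac1{12}\ln2-2\zeta'(-1)+o(1).
\]
Differentiation verifies the identities
\[
\Sigma_\xi=\Psi_\xi^2+\xi\Psi^2-\tfrac12\Psi^4,\qquad
3\int_{-\infty}^\xi\Psi_\xi^2=\Psi\Psi_\xi-\xi\Sigma_\xi+3\Sigma .
\]
The first gives $\Sigma_\xi=\xi^2/2+1/(4\xi)+O(\xi^{-4})$. The second then gives (\ref{Lambda}).

\subsection{Classical limit}\label{sec:class}

Let $P_y$ be $P_\rho$ with $\rho$ replaced by $y$. The hydrodynamic equation with the Doppler term retained \cite{svi98} is
\begin{equation}
P_yh=(\varpi^2-2\varpi\gamma/x)h .
\label{hyd}
\end{equation}
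The Doppler term shifts the angular index, as in the Aharonov-Bohm scattering of sound by a vortex \cite{son97}. Define
\begin{equation}
\tau=\varpi\gamma,\qquad\lambda=\varpi^2-2\tau,\qquad M=\sqrt{\ell^2+4\tau},\qquad J=2n+1+M .
\label{par}
\end{equation}
Equation (\ref{hyd}) is hypergeometric. Its regular solutions, normalized by $h(1)=1$, are given by Jacobi polynomials:
\begin{equation}
h=x^{M/2}P_n^{(0,M)}(2x-1),\qquad \lambda=2n(n+1)+(2n+1)M .
\label{jac}
\end{equation}
For small $\gamma$ the second equation has a unique root $\varpi$ near $\Omega$, and this root is analytic in $\gamma$.

We next show that bounded positive frequencies can accumulate only at the values $\Omega$, and that at most one mode converges to each. Take eigenvectors with $\cE=1$ and $\omega\to\omega_*$. Since $T$ is bounded, $\omega_*>0$. Along a subsequence, $h$ converges locally uniformly on $(0,1)$ to some $h_*$, and $fq$ converges weakly. Testing (\ref{bdg}) against functions of compact support gives $fq\rightharpoonup\omega_*h_*$ and $P_yh_*=\omega_*^2h_*$.

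By (\ref{Kbound}) and (\ref{hardy}), no part of $\cN=1/\omega$ is lost at the endpoints, so $h_*\ne0$. Finiteness of $\int_0^1y(xh_*'^2+h_*^2/x)$ excludes the singular behaviors $x^{-\ell/2}$ and $\ln y$. Thus $h_*$ is a multiple of (\ref{jac}) with $\gamma=0$. Two $\cN$-orthogonal eigenvectors with the same $\omega_*$ would have nonzero orthogonal limits in a one-dimensional space, which is impossible.

\section{Variational representation of the modes}\label{sec:var}

\subsection{Trial mode}

From now on $h$ is the function (\ref{jac}), taken on all of $x>0$. Put $W=\varpi-\gamma/x$ and $F=Wh$, and define
\begin{equation}
a=\chi\Big[F(1)-\frac{F'(1)-2F(1)}{3}\,y\Big],\qquad b=\frac{F-xa}{y},\qquad q=bf-2xaf' .
\label{trial}
\end{equation}
The function $b$ is smooth at $x=1$. The density $fq=b\rho-xa\rho'$ reduces to its hydrodynamic value $F$ when $\rho=y$. The slope of $a$ is chosen so that
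\[
g=a+2xa'+b\quad\text{vanishes at }x=1 .
\]

Let $Dw=4(xw')'-\ell^2w/x$. The residual of the first equation in (\ref{bdg}) is $R_1=P_\rho h-Wfq=U\rho'+V\rho$, with
\[
U=x(Wa-2h'),\qquad V=-\tfrac12Dh-Wb .
\]
By (\ref{hyd}), $U=yV+\gamma^2h/x^2$. Put $V_0=V+(1-\chi)\gamma^2h/(x^2y)$, which equals $-2xh'/y$ for $x\le\frac14$. Then
\begin{equation}
R_1=V_0(\rho+y\rho')+\frac{\gamma^2h}{x^2}\Big[\chi\rho'-(1-\chi)\frac\rho y\Big].
\label{R1}
\end{equation}
Using (\ref{gp}) and its derivative, the residual $R_2=Kq-Ff$ of the second equation is
\begin{equation}
R_2=gef+\ep^2\Big[(xDa-4xb')f'-\tfrac12(Db)f-\frac{\kappa^2(a+b)}{x}f\Big].
\label{R2}
\end{equation}
We measure these residuals in the norm dual to $\|\cdot\|$.

For $x\le\frac12$, Eq.~(\ref{core}) gives $|R_1|\lesssim\ep^2\rho\,x^{M/2-2}$ and $|R_2|\lesssim\ep^2fx^{M/2-1}(1+\ep/x)$. The squared dual norm of this part is bounded by a constant times
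\begin{equation}
\int_0^{1/2}\Big[\frac{xR_1^2}{\rho}+\frac{R_2^2}{1+\ep^2/x}\Big]
\lesssim\ep^4\int_0^{1/2}\rho\,x^{M-3}\lesssim\ep^4\ln\mu ,
\label{coreres}
\end{equation}
because $M\ge2-O(\ep)$ and $\kappa\ge1$.

At the surface, the term $j'$ in (\ref{wron}) makes $R_1$ too large. We cancel it by adding to $h$ the correction
\[
h_1(x)=-\ep^2V(1)\int_0^x\frac{\chi j}{2x\rho},\qquad
|h_1|\lesssim\frac{\ep^2}{d},\qquad |h_1'|\lesssim\frac{\ep^2}{d^2}.
\]
For $x\ge\frac14$, Eqs.~(\ref{wron}) and (\ref{edge}), together with $g(1)=0$, give
\begin{equation}
\begin{aligned}
\chi R_1+P_\rho h_1&=-\ep^2\big[(V_0-V(1))\chi j\big]'+O(\ep^2\rho/d^2),\\
\chi R_2-Wfh_1&=O(\ep^2f/d).
\end{aligned}
\label{edgeres}
\end{equation}
The derivative term has squared dual norm $\lesssim\ep^4\int y^2j^2/\rho\lesssim\ep^4\ln\mu$. By (\ref{Kbound}) and (\ref{hardy}), the other terms have squared dual norm $\lesssim\ep^4\int\rho/d^3\lesssim\delta^5$.

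Therefore $\tilde X=(h+h_1,q)$ satisfies
\begin{equation}
\|(1-\varpi T)\tilde X\|\lesssim\delta^{5/2},\qquad
\cN(\tilde X)=2\int_0^1Wh^2+O(\delta^2).
\label{quasi}
\end{equation}
The error in $\cN$ consists of errors from (\ref{surf}), plus $O(\ep^2\ln\mu)$ from the core and from $h_1$. The two relations also give $\|\tilde X\|\asymp1$.

By the spectral theorem there is a frequency within $O(\delta^{5/2})$ of $\varpi$. This holds for each $n$. Section~\ref{sec:class} then shows that this frequency is $\omega_{nm}$, and that it is simple and separated from the others by a gap of order one. Hence $\tilde X$ is within $O(\delta^{5/2})$ of an eigenvector. The error of the Rayleigh quotient is quadratic in this distance:
\begin{equation}
\omega_{nm}=\varpi+\frac{(\cE-\varpi\cN)(\tilde X)}{\cN(\tilde X)}+O(\delta^5).
\label{ritz}
\end{equation}

Equation (\ref{edgeres}) also gives $|\langle h_1,R_1+P_\rho h_1\rangle|\lesssim\ep^4\int\rho/d^3\lesssim\delta^5$. Consequently
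\begin{equation}
(\cE-\varpi\cN)(\tilde X)=\int(hR_1+qR_2)-\langle h_1,P_\rho h_1\rangle+O(\delta^5).
\label{energy}
\end{equation}
Here $\langle h_1,P_\rho h_1\rangle$ is $V(1)^2$ times a number that is $O(\delta^4)$ and independent of the sign of $m$.

\subsection{Energy of the trial mode}

Insert (\ref{wron}) into (\ref{R1}), and $ef=4\ep^2(xf')'$ into (\ref{R2}). This writes $hR_1+qR_2=\ep^2\cI[f]$, where $\cI$ is quadratic in $f$. With $p=hV_0$, the product rule gives, for any function $f$,
\[
\cI[f]=G_0\rho+G_1\rho'+G_2k+Z',\qquad
Z=-pj-2xp'\rho'-xagk+2xbg\rho' .
\]
The coefficients $G_i$ are independent of $f$, smooth for $x>0$, and of polynomial growth. Near the axis $p=O(x^M)$ and $b=O(x^{M/2}(1+\ep/x))$, with the corresponding bounds on derivatives. Hence
\[
|G_0|+(|G_1|+|G_2|)/x\lesssim x^{M-2}(1+\ep^2/x)\qquad(x\le\tfrac34).
\]

For the true profile, $Z$ vanishes at $0$ and at $\infty$. By (\ref{core}), the region $x<\ep^2$ contributes $O(\ep^2)$ to the integral of the other three terms. Replacing $f$ by $\sqrt y$ on $\ep^2<x<\frac34$ changes that integral by $O(\ep^2\ln\mu)$. Near the surface we use (\ref{surf}), after a partition of unity. Thus
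\begin{equation}
\int\cI[f]=\Lambda G_2(1)+\fp\int_{\ep^2}^1\cI[\sqrt y\,]-Z_0+O(\ep^2\ln\mu)+O(\delta).
\label{Iint}
\end{equation}
The last error comes only from (\ref{surf}), and $Z_0$ is the constant term in the Laurent series of $Z[\sqrt y\,]$ at $y=0$. Since $Z'$ has no residue, $G_2(1)$ is the coefficient of $1/y$ in $\cI[\sqrt y\,]$.

Terms of $\cI[\sqrt y\,]$ with an explicit factor $\gamma^2$ are $O(\ep^2x^{M-3})$ near the axis and contribute $O(\ep^2\ln\mu)$ to (\ref{Iint}). We omit them in the rest of this section. The lower limit $\ep^2$ can then be replaced by 0.

Substituting $k=x/y$, $j=3x/y+2$ and $\rho'=-1$ gives $Z_0=p+5p'+ag'$, evaluated at $x=1$. At that point, (\ref{hyd}) and (\ref{trial}) give
\begin{gather*}
h'=\frac\lambda2,\qquad h''=\frac{\lambda(\lambda-4)+M^2}{8},\qquad
h'''=\frac{(\lambda-4)(\lambda^2-12\lambda+5M^2)}{48},\\
F^2=\lambda,\qquad FF'=\tfrac12\lambda^2+\tau,\qquad F'^2=\tfrac14\lambda^3+\tau\lambda,\qquad
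FF''=\lambda h''+\tau(\lambda-2),\\
a=F,\qquad a'=\tfrac13(F'-2F),\qquad b=\tfrac13(F-2F'),\qquad b'=a'-\tfrac12F'' .
\end{gather*}
Since $p=-\frac12hDh-Fb$ and $g'=3a'+b'$ near $x=1$, we find
\begin{align}
12p&=\lambda(\lambda-4)+3\ell^2-4\tau,\nonumber\\
48p'&=\lambda(\lambda-4)(3\lambda-8)+\ell^2(11\lambda-8)+4\tau(\lambda-4),\nonumber\\
48ag'&=-\lambda(\lambda-4)(3\lambda-32)-3\ell^2\lambda-4\tau(9\lambda-28),\nonumber\\
12Z_0&=\lambda(\lambda-4)(3\lambda-1)+\ell^2(13\lambda-7)-4\tau(\lambda-1).
\label{Z0}
\end{align}

To evaluate $\cI[\sqrt y\,]$, put
\[
\rho_1=-\frac{\kappa^2}{x}-\frac1y-\frac1{y^2},\qquad \sigma_1=b\rho_1-xa\rho_1' .
\]
At $f=\sqrt y$ the bracket in (\ref{wron}) equals $\rho_1+y\rho_1'$. The part of $\cI$ coming from $R_1$ is therefore $hP_{\rho_1}h-F\sigma_1-\kappa^2\ell^2h^2/x^2$. For the other part, compare the coefficients of $\ep^2$ in (\ref{R2}) and in the first form of (\ref{K}), using the power series solution $\rho=y+\ep^2\rho_1+\cdots$ of (\ref{gp}). This algebraic comparison gives $F\sigma_1+(F/y)P_y(F/y)$. The functions $a$ and $b$ cancel in the sum.

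Now use (\ref{hyd}) with the product rules
\[
P_{ys}h=sP_yh-2xys'h',\qquad P_y(sh)=sP_yh-4xys'h'-2(xys')'h .
\]
The result is
\begin{equation}
\cI[\sqrt y\,]=\Phi h^2-(Yh^2)'+\kappa^2\Big(2hh''-\frac{3\ell^2h^2}{2x^2}\Big),
\label{outer}
\end{equation}
where
\begin{align*}
\Phi&=-\frac9{y^4}+\frac{\lambda+2}{y^3}+\frac{\lambda^2-3\lambda+2+2\tau}{y^2}
-4\tau(\lambda-2)\Big(\frac1x+\frac1y\Big),\\
Y&=-\frac3{y^3}+\frac{1+2\lambda}{y^2}+\frac{2(1-\lambda-\tau)}{y}+\frac{2\tau}{x}.
\end{align*}

\subsection{Radial integrals}

Integrating $(xh^2)'$ and $(h^2)'$ and using the orthogonality of the Jacobi polynomials gives
\begin{equation}
\int_0^1h^2=\frac1J,\qquad \int_0^1\frac{h^2}{x}=\frac1M .
\label{norms}
\end{equation}
Write $h^2=\sum_iz_iy^i$ and $A_i=\fp\int_0^1h^2y^{-i}$. Let $H_\nu$ be the harmonic number, $H_\nu=\int_0^1(1-x^\nu)/(1-x)$. In $A_1$, orthogonality allows one polynomial factor to be replaced by 1. Rodrigues' formula gives
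\[
\int_0^1x^MP_n^{(0,M)}(2x-1)\,y^{s-1}=\frac{(1-s)_n}{n!}\,{\rm B}(n+M+1,s).
\]
The constant term at $s=0$ is $A_1=-H_n-H_{n+M}$.

For the other moments, put $E=M^2+2\lambda$ and $w=xyh'$. Equation (\ref{hyd}) reads $w'=\frac14(M^2/x-E)h$. For any function $\vartheta$, the derivative of
\[
\vartheta w^2-xy\vartheta'hw+xy\big[\tfrac12(xy\vartheta')'-\tfrac14\vartheta(M^2/x-E)\big]h^2
\]
contains no terms in $w^2$ or $hw$. Integrating this derivative with $\vartheta=1/x$ gives
\begin{equation}
\int_0^1\frac{h^2}{x^2}=\frac{M^2+\lambda}{M(M^2-1)}.
\label{x2}
\end{equation}
With $\vartheta=y^{-\nu}$ and $\nu<0$, it gives a recurrence for $I_\nu=\int_0^1h^2y^{-\nu}$:
\[
\nu^3I_{\nu+1}+(2\nu-1)[\lambda-\nu(\nu-1)]I_\nu+(\nu-1)[\nu(\nu-2)-E]I_{\nu-1}=0 .
\]
This relation continues analytically in $\nu$. Near a positive integer $i$ we have $I_\nu=z_{i-1}/(i-\nu)+A_i+O(\nu-i)$. The pole and constant terms at $\nu=1,2,3$ give
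\begin{align*}
z_1&=-\lambda, & A_2-z_1A_1&=-\lambda-1,\\
8z_2&=3\lambda^2-6\lambda+E, & 16(A_3-z_2A_1)&=11\lambda^2+2\lambda-8+E,
\end{align*}
and
\begin{align*}
72z_3&=-5\lambda^3+40\lambda^2-44\lambda+E(10-7\lambda),\\
432(A_4-z_3A_1)&=-73\lambda^3+314\lambda^2+200\lambda-144-E(59\lambda+16).
\end{align*}

The constant term of $Yh^2$ at $y=0$ is $-3z_3+(1+2\lambda)z_2+2(1-\lambda-\tau)z_1+2\tau$. Substituting these values, with $E=\ell^2+2\lambda+4\tau$, we obtain
\begin{equation}
\begin{aligned}
G_2(1)&=\ell^2(\lambda-1)-2\tau(\lambda-2),\\
\fp\int_0^1\big[\Phi h^2-(Yh^2)'\big]&=G_2(1)A_1
+\frac{\lambda+1}{4}\big[\lambda(\lambda-4)+3\ell^2-4\tau\big]-\frac{4\tau(\lambda-2)}{M}.
\end{aligned}
\label{fpI}
\end{equation}
Finally, (\ref{hyd}) gives
\[
2hh''=\Big[\frac{M^2-2}{2x^2}-\frac\lambda x-\frac\lambda y-\frac1{y^2}\Big]h^2
-\Big[\Big(\frac1x-\frac1y\Big)h^2\Big]' .
\]
Since $A_2+\lambda A_1=-\lambda-1$, it follows that
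\begin{equation}
\int_0^12hh''=\frac{M^2-2}{2}\int_0^1\frac{h^2}{x^2}-\frac\lambda M .
\label{hh}
\end{equation}

Equations (\ref{Iint})--(\ref{hh}) show that $\int\cI[f]=S$, up to the errors displayed in (\ref{Iint}), where
\begin{equation}
\begin{aligned}
S={}&\big[\ell^2(\lambda-1)-2\tau(\lambda-2)\big](\Lambda-H_n-H_{n+M})
+\frac{(\lambda-4)(\lambda-\ell^2)-2\tau(\lambda+2)}{3}\\
&-\frac{4\tau(\lambda-2)}{M}
-\frac{\kappa^2}{M}\Big[\lambda+\frac{(\ell^2+1-2\tau)(M^2+\lambda)}{M^2-1}\Big].
\end{aligned}
\label{S}
\end{equation}

\section{Time-dependent linear response}\label{sec:time}

Take $\kappa=1$. In the protocol of Ref.~\cite{mcp02}, the condensate is multiplied by $1+\alpha r^2\sin2\theta$ and the moment $Q(t)=\langle r^2\sin2\theta\rangle$ is recorded. To first order in $\alpha$ the motion is described by the sector $m=2$. Up to a constant factor,
\[
X(0)=(0,xf),\qquad X(t)=\exp(-itT^{-1})X(0).
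\]
This evolution conserves $\cE$, and $\|X(0)\|\lesssim1$ by (\ref{K}). The signal $Q(t)$ is proportional to ${\rm Re}\,\cN(X_0,X(t))$, where $X_0=(x,0)$.

Let $(h_\pm,q_\pm)$ be the pairs defined by (\ref{jac}) and (\ref{trial}) for $n=0$ and $m=\pm2$. Then $h_\pm=x^{M/2}$ differs from $x$ by $O(\ep)$ in the energy norm. Also, $K(q_+-q_-)$ equals $(F_+-F_-)f$ plus the difference of the residuals (\ref{R2}), so $q_+-q_-=O(\ep)$ in that norm.

By section~\ref{sec:var}, the vectors $(h_\pm,\pm q_\pm)$ lie within $O(\delta^2)$ of exact modes $X_\pm$ of the sector $m=2$, with frequencies $\pm\omega_{0,\pm2}$. Hence
\[
X_0=\tfrac12(X_++X_-)+O(\ep),\qquad \cN(X_\pm,X(0))=\tfrac1{12}+O(\ep).
\]
Conservation of $\cE$ keeps the contribution of the remainder $O(\ep)$ at all times. Therefore, uniformly in $t$,
\begin{equation}
\frac{Q(t)}{Q(0)}=\cos\frac{(\omega_{0,2}+\omega_{0,-2})t}{2}\,
\cos\frac{(\omega_{0,2}-\omega_{0,-2})t}{2}+O(\mu^{-1}).
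\label{beat}
\end{equation}

\section{Results}\label{sec:res}

{\it Fix $\kappa\ge1$, $n\ge0$ and $\ell\ge2\kappa$. For $m=\pm\ell$, let $\varpi$ be the root of (\ref{par}) and (\ref{jac}) near $\Omega$, and let $S$ be given by (\ref{S}) and (\ref{Lambda}). As $\mu\to\infty$,}
\begin{equation}
\omega_{nm}=\varpi+\frac{S}{8\mu^2\,(\varpi/J-\gamma/M)}+\cR_m,\qquad
\cR_{\pm\ell}=O(\mu^{-8/3}),\qquad \cR_\ell-\cR_{-\ell}=O(\mu^{-10/3}).
\label{main}
\end{equation}
{\it The density fluctuation of the mode, suitably normalized, differs from $b\rho-xa\rho'$ by $O(\mu^{-5/3})$ in $L^2(dx)$.}

The formula and the first error bound follow by inserting (\ref{energy}), (\ref{norms}) and (\ref{S}) into (\ref{ritz}), since $\ep^2\delta\asymp\delta^4=\mu^{-8/3}$. The density statement follows from the eigenvector estimate and $K\ge\rho$.

For the second error bound, note that only two kinds of error exceed $O(\delta^5)$. They are the errors of (\ref{surf}) and the term $\langle h_1,P_\rho h_1\rangle$. The former are linear in the coefficient functions, and the latter is proportional to $V(1)^2$. The profile $f$ is the same for both signs of $m$. On $x\ge\frac12$, the coefficients and their derivatives depend smoothly on $\gamma$, so they change by $O(\ep)$ when the sign is reversed. These errors therefore cancel in the difference up to $O(\ep\delta^4)$. What remains is $O(\delta^5)=O(\mu^{-10/3})$, which completes the proof of (\ref{main}).

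Expanding (\ref{main}), with $J_0=2n+\ell+1$, gives the center of each doublet:
\begin{equation}
\begin{aligned}
\frac{\omega_{n,\ell}+\omega_{n,-\ell}}2=\Omega
&+\frac{J_0}{8\Omega\mu^2}\Big[\ell^2(\Omega^2-1)(\Lambda-H_n-H_{n+\ell})+\frac{(\Omega^2-4)(\Omega^2-\ell^2)}3\Big]\\
&+\frac{\kappa^2}{8\Omega\mu^2}\Big[J_0^2+2\Omega^2-\frac{2J_0\Omega^2}{\ell}-\frac{\ell J_0^3}{\ell^2-1}\Big]+O(\mu^{-8/3}).
\end{aligned}
\end{equation}
The second bracket is the shift caused by the circulation at fixed $\mu$. It contains no logarithm and no constant describing the core. The splitting begins
\begin{equation}
\omega_{n,\ell}-\omega_{n,-\ell}=\frac{\kappa J_0}{\mu}
+\frac{\kappa\ln\mu}{6\mu^3}\big[\ell^2(\Omega^2-1)+2\ell J_0(1-n-n^2)\big]+O(\mu^{-3}),
\end{equation}
and (\ref{main}) also fixes the coefficient of $\mu^{-3}$. The leading terms reproduce (\ref{first}).

For the quadrupole doublet, $\kappa=1$, $n=0$ and $\lambda=M$. We find
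\begin{gather*}
\varpi=\sqrt2\pm3\ep+\tfrac74\sqrt2\,\ep^2\mp2\ep^3+O(\ep^4),\qquad
\frac\varpi J-\frac\gamma M=\frac{\sqrt2}{3}\Big(1\mp\frac{2\sqrt2}{3}\ep\Big)+O(\ep^2),\\
S=4\Lambda-\tfrac{32}3\pm2\sqrt2\,\ep\,\big(4\Lambda+2-\tfrac23\pi^2\big)+O(\ep^2\Lambda).
\end{gather*}
These give (\ref{quad}). In particular, the beat frequency in (\ref{beat}) is
\begin{equation}
\omega_{0,2}-\omega_{0,-2}=\frac3\mu+\frac1{\mu^3}
\Big[\frac83\ln\mu-\frac13-\frac43\ln2-\frac{\pi^2}2-32\zeta'(-1)\Big]+O(\mu^{-10/3}).
\label{split}
\end{equation}

Equation (\ref{split}) also determines the accuracy of the two-mode sum rule \cite{zam98}, which in our variables gives the splitting $1/(\mu\langle x\rangle)$. Multiplying (\ref{wron}) by $x$ and integrating gives
\[
\int(3x-1)\rho=\ep^2\int\Big(k+\frac\rho x\Big)=\ep^2\Big[\frac83\ln\mu+O(1)\Big].
\]
With the exact condensate radius, the sum rule therefore gives $3/\mu-4\mu^{-3}\ln\mu+O(\mu^{-3})$. It is correct at leading order, as its authors intended, but its logarithmic correction has the opposite sign to that in (\ref{split}).

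\begin{table}[h]
\begin{tabular}{|r|r|c|c|c|c|c|}
\hline
$C$ & $\mu$ & $m$ & Eq.~(\ref{first}) & Eq.~(\ref{quad}) & DVR & TDLR\\
\hline
250  & 6.685521  & $+2$ & 1.6386 & 1.6600 & 1.6594 & 1.6590\\
     &           & $-2$ & 1.1898 & 1.1973 & 1.1871 & 1.1876\\
500  & 9.213175  & $+2$ & 1.5770 & 1.5905 & 1.5906 & 1.5902\\
     &           & $-2$ & 1.2514 & 1.2585 & 1.2560 & 1.2565\\
1000 & 12.840724 & $+2$ & 1.5310 & 1.5391 & 1.5393 & 1.5388\\
     &           & $-2$ & 1.2974 & 1.3027 & 1.3022 & 1.3027\\
\hline
\end{tabular}
\caption{Quadrupole frequencies for $\kappa=1$. The chemical potentials and the time-independent (DVR) and time-dependent (TDLR) values are quoted from Ref.~\cite{mcp02}. The other two columns are direct evaluations of the formulas, with the remainders omitted.}
\label{tab}
\end{table}

Table~\ref{tab} compares (\ref{quad}) with the published data. At $C=1000$ both frequencies differ from the DVR values by about $5\times10^{-4}$ or less, which is the accuracy of the time-dependent calculation. The first-order formula is in error by $5\times10^{-3}$ and $8\times10^{-3}$. The splitting is $0.2364$ from (\ref{split}), against $0.2371$ from the DVR and $0.2336$ at first order. At $C=250$ the neglected terms are still appreciable in the lower branch, where the first-order value happens to be closer.

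\section{Conclusion}\label{sec:conc}

We have derived the vortex doublets of a cylindrically trapped condensate from the Bogoliubov-de Gennes equations, with proved remainders. Each frequency is determined through order $\mu^{-2}$ and each splitting through order $\mu^{-3}$. To these orders the surface layer enters through the single explicit number $\Lambda$, and the structure of the core does not enter when $\mu$ is used as the parameter. Combined with (\ref{beat}), the formulas describe the linear quadrupole signal for $t\ll\mu^{8/3}$ and its envelope for $t\ll\mu^{10/3}$.

The result is asymptotic at fixed quantum numbers, and the constants in the remainders have not been evaluated. It does not cover the sectors $|m|<2\kappa$, which for a singly quantized vortex are the monopole and dipole families, or traps with axial confinement.

\begin{thebibliography}{99}
\bibitem{zam98} F. Zambelli and S. Stringari, Phys. Rev. Lett. {\bf 81}, 1754 (1998).
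\bibitem{mcp02} D. McPeake, H. M. Nilsen, and J. F. McCann, {\it Collective excitations of trapped Bose condensates in the energy and time domains}, Phys. Rev. A {\bf 65}, 063601 (2002).
\bibitem{dod97} R. J. Dodd, K. Burnett, M. Edwards, and C. W. Clark, Phys. Rev. A {\bf 56}, 587 (1997).
\bibitem{kol12} R. Koll\'ar and R. L. Pego, arXiv:1103.0157.
\bibitem{str96} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).
\bibitem{sin97} S. Sinha, Phys. Rev. A {\bf 55}, 4325 (1997).
\bibitem{svi98} A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A {\bf 58}, 3168 (1998); cond-mat/9803181, Eqs.~(12), (27) and (42).
\bibitem{dal96} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 54}, 4213 (1996).
\bibitem{lun97} E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 55}, 2126 (1997).
\bibitem{gal11} C. Gallo and D. Pelinovsky, Asymptot. Anal. {\bf 73}, 53 (2011); C. Gallo, arXiv:1205.2975.
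\bibitem{kar15} G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. {\bf 217}, 439 (2015).
\bibitem{fet98} A. L. Fetter and D. L. Feder, Phys. Rev. A {\bf 58}, 3185 (1998).
\bibitem{alk99} U. Al Khawaja, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 60}, 1507 (1999).
\bibitem{has80} S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. {\bf 73}, 31 (1980).
\bibitem{dei08} C. A. Tracy and H. Widom, Commun. Math. Phys. {\bf 159}, 151 (1994); P. Deift, A. Its, and I. Krasovsky, Commun. Math. Phys. {\bf 278}, 643 (2008); math/0609451.
\bibitem{son97} E. B. Sonin, Phys. Rev. B {\bf 55}, 485 (1997).
\end{thebibliography}

\end{document}
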